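\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathbf K}
\newcommand{\Sc}{\mathbf S}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tT}{\tilde\Theta}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Stabilization in arbitrary Coxeter type]{Stabilization and positivity of canonical bases in arbitrary Coxeter type}
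\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry out the Beilinson--Lusztig--MacPherson stabilization of Schur algebras for every series of Coxeter groups obtained by stretching a longest chain of type $A$, including the series $E$, $F$ and $H$. The Kazhdan--Lusztig structure constants have bounded degree along such a series, and are eventually polynomial in the rank along arithmetic progressions. The limit algebra therefore has a shift automorphism and an almost orthonormal canonical basis. We prove positivity on an explicit based subalgebra and show that it can fail outside it. We also prove that the transfer map of $\jmath$Schur algebras preserves canonical bases, answering a question of Li and Wang.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The standard basis of a quantum Schur algebra is indexed by matrices. Beilinson, Lusztig and MacPherson \cite{BLM} found that its structure constants behave regularly when a large multiple of the identity is added to these matrices, and they obtained $\Ud(\gl_n)$ in the limit. Their procedure has been extended to types $B$, $C$, $D$ \cite{BKLW,FL} and to affine types $A$ and $C$ \cite{DF,FLLLW}, each time by explicit multiplication formulas. Schur algebras make sense for all Coxeter groups, and those of Weyl groups were studied in \cite{LuW}. We know of no stabilization for Coxeter groups outside the classical finite and affine types.

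A finer question is whether the Kazhdan--Lusztig (KL) bases stabilize. Schiffmann--Vasserot \cite{SV} and McGerty \cite{M} showed that in type $A$ they tend to Lusztig's canonical basis. Li and Wang \cite{LW} proved convergence in type $B/C$ and deduced positivity for the modified coideal algebras. They also showed that the basis defined directly in \cite{BLM} is not positive. Our aim is to determine how much of this holds for arbitrary Coxeter groups.

\subsection{}
Fix a Coxeter graph $\Sigma$ with finitely many vertices and integers $c,c'\ge0$. For $d\ge d_0:=c+c'+1$, let $\Gamma_d$ consist of $\Sigma$ and a chain $s_1,\dots,s_{d-1}$ of type $A$. A vertex $r\in\Sigma$ may be joined to $s_i$ for $i\le c$ and to $s_{d-i}$ for $i\le c'$, with labels $m_{r,i}$ and $m'_{r,i}$ independent of $d$. We call $(\Gamma_d)$ a \emph{series}, and a \emph{tail} if $c'=0$. We always assume that the chain is as long as possible:
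\begin{itemize}
\item[(M)] for $d\gg0$, the graph $\Gamma_d$ has no induced subgraph of type $A_d$.
\end{itemize}

The classical finite and affine graphs form such series. Joining one vertex to $s_3$ gives the tail $E_d$. Joining it to $s_1$ with label $m\ge4$ gives a tail through $I_2(m)$, which for $m=5$ contains $H_3$ and $H_4$. Joining an end of $\Sigma=A_2$ to $s_1$ with label $4$ gives a tail through $F_4$. In fact every Coxeter graph lies in a tail satisfying (M): choose a vertex and prolong a longest chain of type $A$ ending there.

Let $\Sc(n,d)$ be the Schur algebra of $\Gamma_d$ formed with the Young subgroups $S_\lambda\subset S_d$, where $\lambda\in\N^n$. Its standard basis $[A]$ and KL basis $\{A\}$ are indexed by a set $\Theta_d$ of double cosets. In Section~\ref{sec:series} we define a map $\Theta_d\to\Theta_{d+n}$, $A\mapsto A+I$, and a larger set $\tT$ on which it is invertible. Put $\A=\Z[v,v^{-1}]$.

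\begin{main}\label{A}
For every series, the algebras $\Sc(n,d)$ stabilize to a $\Q(v)$-algebra $\K=\bigoplus_{d\in\Z}\K\langle d\rangle$ with a basis $[A]$ $(A\in\tT)$, an $\A$-form ${}_\A\K$ and a bar involution.
\begin{enumerate}
\item $\K$ has an automorphism $\xi$ which commutes with the bar involution and sends $[A]$ to $[A+I]$ plus lower terms. Thus $\K\langle d\rangle$ depends only on $d$ modulo $n$.
\item For a tail and $d\ge d_0$, there is a surjective homomorphism $\Phi_d:\K\langle d\rangle\to\Sc(n,d)$ sending $[A]$ to $[A]$ if $A\in\Theta_d$, and to $0$ otherwise.
\end{enumerate}
\end{main}

For example, for $n\ge8$ a single algebra $\K$ is Schur dual to the Hecke algebras of $E_6$, $E_7$ and $E_8$.

\begin{main}\label{B}
\begin{enumerate}
\item Given $A,B\in\tT$, there are $N\ge1$ and $h_{A,B}^C(t)\in\Q[t,v^{\pm1}]$, almost all zero, such that for all large multiples $p$ of $N$,
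\[
\{A+pI\}*\{B+pI\}=\sum_C h_{A,B}^C(p)\,\{C+pI\}.
\]
\item ${}_\A\K$ has a basis $b_A$ $(A\in\tT)$ with structure constants $h_{A,B}^C(0)$. It is bar-invariant and almost orthonormal for the limit of the trace forms, and these properties determine it up to signs.
\end{enumerate}
\end{main}

Condition (M) cannot be dropped. If $\Gamma_d=A_d$ with a chain $A_{d-1}$ and $n=1$, the nontrivial KL element satisfies $\{X\}*\{X\}=[d+1]\{X\}$, where $[k]=(v^k-v^{-k})/(v-v^{-1})$.

\subsection{}
The variable $t$ does not occur in \cite{M,LW}. It recalls the polynomial structure constants of Farahat and Higman \cite{FH}, and it governs positivity. Call $A$ \emph{tame} if, for every $B$ and $k$, the coefficient of $v^k[B+pI]$ in $\{A+pI\}$ stays bounded as $p$ runs over the large multiples of some integer.

\begin{main}\label{C}
\begin{enumerate}
\item The $b_A$ with $A$ tame span a subalgebra $\Ud\subset\K$. Its structure constants lie in $\N[v,v^{-1}]$, and its inner products lie in $\N[[v^{-1}]]$.
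\item $\Ud$ contains $\Ud(\gl_n)$. In the series $B,D,E,F,H,I$ it also contains the basis elements attached to the vertices of $\Sigma$. In the series $B,F,H,I$ it maps onto $\Sc(n,d)$ for $n\ge d\ge d_0$.
\item There is a tail for which some $h_{A,B}^C(t)$ equals $t/6-1$.
\end{enumerate}
\end{main}

By (3), in general the KL structure constants do not converge and the whole of $\K$ is not positive. Our last result answers the question raised in \cite[\S5.4]{LW}.

\begin{main}\label{D}
For $n$ odd, the transfer map $\Sc^\jmath(n,d+n)\to\Sc^\jmath(n,d)$ sends each canonical basis element to a canonical basis element or zero, and the nonzero images are distinct.
\end{main}

\subsection{}
In general $\K$ has no Chevalley generators, so the arguments of \cite{BLM,M,LW} are not available. We use folded galleries instead. The main step is Theorem~\ref{thm:bound}, which bounds the degrees of the structure constants independently of $p$. It does not follow from the bounds on Lusztig's $a$-function in \cite{CH,HX}, which grow with the rank. However, the idea of carrying a set of pairwise intersecting walls along a folded gallery is due to Chen and Hu \cite{CH}. The limit bilinear form follows McGerty \cite{M}.

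We do not construct $\Phi_d$ when $c'>0$, and we do not know whether $\Ud$ maps onto $\Sc(n,d)$ in type $E$.

\subsection{}
Section~\ref{sec:series} describes the roots and double cosets of a series. Section~\ref{sec:stab} constructs $\K$ and $\Phi_d$, and Section~\ref{sec:bound} proves the degree bound. Theorems~\ref{A} and~\ref{B} are completed in Section~\ref{sec:CB}, and Theorem~\ref{C} is proved in Section~\ref{sec:pos}. Section~\ref{sec:transfer}, which is independent of the degree bound, proves Theorem~\ref{D}.

\section{Series of Coxeter groups and their Schur algebras}\label{sec:series}

In this section we compare the root systems of the members of a series. We use freely the standard facts on roots and the Tits cone \cite[Chapter~2]{AB}.

\subsection{Roots}
Let $W_d$ be the Coxeter group of $\Gamma_d$. Let $V_0$ be a real vector space with basis $f_r$ $(r\in\Sigma)$, and let $V_d=V_0\oplus\R^d$. We give $V_d$ a symmetric form for which this sum is orthogonal and the basis $e_1,\dots,e_d$ of $\R^d$ is orthonormal. Put $\alpha_i=e_i-e_{i+1}$ and
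\[
\alpha_r=f_r-\sum_{i\le c}2\cos\frac{\pi}{m_{r,i}}\,(e_1+\dots+e_i)+\sum_{i\le c'}2\cos\frac{\pi}{m'_{r,i}}\,(e_{d-i+1}+\dots+e_d).
\]
There is a unique form on $V_0$, independent of $d$, such that $(\alpha_s,\alpha_{s'})=-2\cos(\pi/m_{ss'})$ for all vertices $s,s'$. Then $W_d$ acts on $V_d$ and $V_d^*$, with root system $\Delta_d$. We view roots as functions on $V_d^*$.

A root is \emph{outer} if its $V_0$-component is nonzero. The other roots are the $e_i-e_j$. The subgroup $S_d$ permutes the $e_i$ and preserves the sign of each outer root, so the order of the coordinates matters neither for $\Delta_d$ nor for these signs.

We pass from $V_d$ to $V_{d+k}$ by adjoining $k$ new vectors $e_\star$, called \emph{spectators}. If they are placed right after $e_c$, each $\alpha_r$ is unchanged. Hence $\Delta_d\subset\Delta_{d+k}$, and $W_d\subset W_{d+k}$ fixes the spectators. The elements of $W_de_1$ are called \emph{strands}. If $e$ is a strand, then $e-e_\star$ is a root.

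Fix $M$, independent of $d$, so large that all $\alpha_r$ are positive on
\[
\mathcal B_d=\{y\in V_d^*\mid 0<e_i(y)<n+1,\ f_r(y)>M-1\text{ for all }i,r\}.
\]
Every point of $\mathcal B_d$ is a permutation of a dominant point, so all positive outer roots are positive on $\mathcal B_d$. Let $\UU_d$ be the convex hull of $W_d\mathcal B_d$. It is open, and $\UU_d\times(0,n+1)^k\subset\UU_{d+k}$.

\begin{lem}\label{lem:inert}
Call a root of $\Delta_{d+k}$ active if it lies in $\Delta_d$, or has the form $\pm(e-e_\star)$ for a strand $e\in V_d$, or has the form $e_\star-e_{\star'}$. Every other root has constant nonzero sign on $\UU_d\times(0,n+1)^k$.
\end{lem}

\begin{proof}
The inactive roots are outer, and $W_d$ permutes them. It also preserves their signs: this is clear for $S_d$, and $r\in\Sigma$ changes only the signs of the active roots $\pm\alpha_r$. So a positive inactive root is positive on $W_d\mathcal B_{d+k}$, and hence on its convex hull.
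\end{proof}

Put $u_j=n+1-j$ for $1\le j\le n$. Adjoin one spectator $\star_j$ for each $j$, and set
\[
\tilde\UU_d=\UU_d\times\prod_j\,(u_j-\tfrac12,u_j+\tfrac12)\subset V_{d+n}^*.
\]
This set is convex and $W_d$-stable. We call $\pm(e-e_{\star_j})$ a \emph{level root} with strand $e\in V_d$.

\begin{lem}\label{lem:orth}
If two nonproportional level roots have a common zero in $\tilde\UU_d$, their strands are orthogonal.
\end{lem}

\begin{proof}
Let the roots be $e-e_\star$ and $e'-e_{\star'}$. Distinct spectators take distinct values on $\tilde\UU_d$, so $e\ne e'$. If $\star=\star'$, adjoin a further spectator with the same value at the common zero and use it for $\star'$. Thus we may assume $\star\ne\star'$. The root $(e'-e_{\star'})-(e,e')(e-e_\star)$ vanishes at our point, so it is active by Lemma~\ref{lem:inert}. If $(e,e')\ne0$, it involves two spectators and must equal $e_\star-e_{\star'}$. This forces $e=e'$, a contradiction.
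\end{proof}

The next lemma is the only place where (M) is used.

\begin{lem}\label{lem:max}
An orthonormal set of strands in $V_d$ has at most $d$ elements.
\end{lem}

\begin{proof}
Take $m$ orthonormal strands and $k\gg0$ spectators. The differences of these $m+k$ vectors form a subsystem of type $A_{m+k-1}$ of $\Delta_{d+k}$. Its Weyl group is finite, so the subsystem is conjugate into the root system of an irreducible finite standard parabolic subgroup. That subgroup has large rank and is therefore classical. A classical root system containing a large $A_l$ has $A_l$ as a subgraph of its Coxeter graph. By (M), $m+k-1\le d+k-1$.
\end{proof}

\subsection{Double cosets}
For $\lambda\in\N^n$ with sum $d$, let $y_\lambda\in\mathcal B_d$ be the point with all $f_r$ equal to $M$ and with coordinates $(u_1^{\lambda_1},\dots,u_n^{\lambda_n})$. It is dominant, with stabilizer $S_\lambda$.

The orbit $S_\lambda y$ of a point $y\in V_d^*$ is determined by its \emph{label} $A$. This consists of $y|_{V_0}$ and the numbers $a_{j,u}$ of coordinates of $y$ in the $j$th block of $\lambda$ that equal $u\in\R$. We call the $a_{j,u_j}$ the \emph{diagonal entries}, and put $|A|=d$. Let $\Theta_d$ be the set of labels of the orbits $S_\lambda wy_\mu$ with $w\in W_d$. It indexes the double cosets $S_\lambda wS_\mu$ for all $\lambda,\mu$. If $P=gy_\lambda$ with $g\in W_d$, let $\pos(P,y)$ be the label of $S_\lambda g^{-1}y$.

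Write $A+pI$ for the result of adding $p$ to every diagonal entry. Let $y^{(p)}\in V^*_{d+pn}$ be the extension of $y$ by $p$ spectators with value $u_j$, for each $j$. We say these spectators have \emph{colour} $j$. Then
\[
\pos(P^{(p)},y^{(p)})=\pos(P,y)+pI.
\]
Hence $\Theta_d+I\subset\Theta_{d+n}$, and adding $I$ commutes with the inversion $A\mapsto A^t$ of double cosets. Let $\tT$ be the set of labels $A$, with arbitrary integers allowed on the diagonal, such that $A+pI\in\Theta:=\bigcup_d\Theta_d$ for $p\gg0$.

\subsection{Schur algebras}
Let $\HH$ be the Hecke algebra of $W_d$ over $\Q(v)$, with basis $H_w$ and $(H_s-v)(H_s+v^{-1})=0$. Let $\tau(H_w)=\delta_{w,1}$, and let $\flat$ be the anti-involution $H_w\mapsto H_{w^{-1}}$. Write $\ell_\lambda$ for the maximal length in $S_\lambda$, and put
\[
(k)=\frac{1-v^{-2k}}{1-v^{-2}},\qquad \pi_\lambda=\prod_j(\lambda_j)!,\qquad \pi_A=\prod_{j,u}(a_{j,u})!,\qquad x_\lambda=\sum_{w\in S_\lambda}v^{\ell(w)-\ell_\lambda}H_w.
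\]
Then $\Sc(n,d)=\bigoplus_{\lambda,\mu}x_\lambda\HH x_\mu$, with product $h*h'=hh'/(v^{\ell_\mu}\pi_\mu)$ when the two middle weights equal $\mu$, and zero otherwise. It is the endomorphism algebra of $\bigoplus_\lambda x_\lambda\HH$. For $n\ge d$ this module has $\HH$ as a summand, so the two algebras centralize each other.

If $w_A$ is the longest element of $A$, then $[A]=\sum_{w\in A}v^{\ell(w)-\ell(w_A)}H_w$, and $\{A\}$ is the KL element of $w_A$. The latter is the unique bar-invariant element of $[A]+\sum_{B<A}v^{-1}\Z[v^{-1}][B]$. Both bases span the same $\A$-subalgebra. By \cite{EW} and \cite{Wi}, the coefficients of $\{A\}$ lie in $\N[v^{-1}]$ and the structure constants of the KL basis lie in $\N[v,v^{-1}]$. We write $[A]*[B]=\sum_Cg_{A,B}^C[C]$.

\section{Stabilization of the Schur algebras}\label{sec:stab}

In this section we show that $g_{A+pI,B+pI}^{C+pI}$ is a Laurent polynomial in $v^{-p}$ over $\Q(v)$, and we construct $\K$ and $\Phi_d$.

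\subsection{A multiplication formula}
For a root $\beta$, define an operator on the span of symbols $m_y$ $(y\in V_d^*)$ by
\[
R_\beta m_y=\begin{cases}m_y,&\beta(y)>0,\\ v\,m_y,&\beta(y)=0,\\ m_y+(v-v^{-1})m_{s_\beta y},&\beta(y)<0.\end{cases}
\]
Let $P\in W_dy_\mu$ and $Q\in W_dy_\lambda$ satisfy $\pos(Q,P)=A$. Choose points $P'$, $Q'$ in open chambers whose closures contain $P$, $Q$ respectively. Let $\beta_1,\dots,\beta_\ell$ be the roots crossed by a minimal gallery from $P'$ to $Q'$, taken positive at $P'$. Put
\begin{align*}
\delta&=\#\{\beta\mid\beta(P)>0\ge\beta(Q)\},\\
\kappa(y)&=\#\{\beta\mid\beta(P)=0,\ \beta(P')>0,\ \beta(y)>0\},
\end{align*}
and define $\kappa'$ like $\kappa$, using $Q,Q'$.

\begin{lem}
With $\langle m_y,m_{y'}\rangle=\delta_{y,y'}$, we have
\begin{equation}\label{eq:mult}
g_{A,B}^C=\frac{\pi_C}{\pi_A}\,v^{\delta-\ell}\sum_{\substack{\pos(P,y)=B\\ \pos(Q,y')=C}}v^{-\kappa(y)-\kappa'(y')}\langle R_{\beta_\ell}\cdots R_{\beta_1}m_y,m_{y'}\rangle .
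\end{equation}
\end{lem}

\begin{proof}
By $W_d$-invariance we may assume that $P'$ is dominant. Let $w\in W_d$ make $wQ'$ dominant. Then $P=y_\mu$, $wQ=y_\lambda$, $w\in A$, $\ell=\ell(w)$ and $\delta=\ell(w_A)-\ell_\mu$.

The module $\HH x_\nu$ has the basis $m_{gy_\nu}=H_gx_\nu$, with $g$ minimal in $gS_\nu$. On it, $H_s$ acts as $R_{\alpha_s}$ followed by $m_y\mapsto m_{sy}$. So $H_w$ acts as $R_{\beta_\ell}\cdots R_{\beta_1}$ followed by $m_y\mapsto m_{wy}$. The formula now follows from the elementary identities
\begin{gather*}
x_\lambda H_wx_\mu=v^{\ell-\delta+\ell_\lambda}\pi_A[A],\qquad [B]=\sum_{\pos(P,y)=B}v^{-\kappa(y)}m_y,\\
x_\lambda m_{wy'}=v^{\ell_\lambda-\kappa'(y')}\pi_C[C]\quad\text{for } C=\pos(Q,y').\qedhere
\end{gather*}
\end{proof}

\subsection{Galleries with spectators}\label{ss:gal}
Fix $A\in\Theta_d$ and $P,Q$ as above. In $V_d^*$ consider the walls together with the affine hyperplanes $e=u_j$, for all strands $e$ and all $j$. These hyperplanes are distinct. They are locally finite along $[P,Q]$, since they are cut out by walls of $W_{d+n}$ and $[P^{(1)},Q^{(1)}]$ lies in the interior of the Tits cone.

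Shorten $[P,Q]$ slightly at both ends and translate it by a much smaller generic vector. The resulting segment meets only the hyperplanes that strictly separate $P$ from $Q$, and meets them one at a time.

For $p\ge0$, lift this segment to $V_{d+pn}^*$ by giving the spectators $e_{j,1},\dots,e_{j,p}$ of colour $j$ constant, strictly decreasing values very close to $u_j$. We use the lifted segment as $[P',Q']$ for the pair $P^{(p)},Q^{(p)}$. By Lemma~\ref{lem:inert}, it crosses the same roots of $\Delta_d$ as before, and each crossing of a hyperplane $e=u_j$ is replaced by a \emph{run}
\[
e-e_{j,1},\ \dots,\ e-e_{j,p}\qquad\text{or}\qquad e_{j,p}-e,\ \dots,\ e_{j,1}-e.
\]
It crosses no other roots. In particular the number of runs does not depend on $p\ge1$.

A run changes only the value of $e$ and the word formed by the values of the spectators of colour $j$. For a multiset $\ba$ of $p$ real numbers, with multiplicities $a_u$, put
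\[
\sigma_\ba=\sum v^{-\#\{k<l\,\mid\, w_k>w_l\}}\,m_{(w_1,\dots,w_p)},
\]
summed over the words with content $\ba$.

\begin{lem}\label{lem:run}
The product of the operators $R_\beta$ along a run of the first kind sends $m_u\otimes\sigma_\ba$ to
\[
v^{a_u}m_u\otimes\sigma_\ba+\sum_{u'>u}v^{-1+\sum_{u<x\le u'}a_x}\,(v^{a_u+1}-v^{-a_u-1})\,m_{u'}\otimes\sigma_{\ba+u-u'},
\]
where $\ba+u-u'$ is $\ba$ with one $u'$ replaced by $u$, and terms with a negative multiplicity are omitted. For the second kind, reverse the order of $\R$.
\end{lem}

\begin{proof}
Up to a cyclic shift of positions, the operator is $H_p\cdots H_1$ acting on words of length $p+1$. The $\sigma_\ba$ span the common $v$-eigenspace of the generators acting on the spectators. Since $H_p\cdots H_1H_{i+1}=H_iH_p\cdots H_1$, the image is a combination of tensors $m_{u'}\otimes\sigma_{\ba'}$.

It therefore suffices to find the coefficient of a weakly decreasing word. Each exchange leaves the value of $e$ behind and strictly increases it, so such a word arises from at most one exchange. No exchange gives the first term. Exchanging $u$ with $u'$ at the $i$th of the $a_u+1$ places finally occupied by $u$ contributes
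\[
(v-v^{-1})\,v^{i-1}\,v^{-1+\sum_{u<x\le u'}a_x-(a_u+1-i)}
\]
to the coefficient of $m_{u'}\otimes\sigma_{\ba+u-u'}$. Sum over $i$. For the second kind, reverse the words and negate their letters.
\end{proof}

\subsection{The algebra $\K$}
For $F\in\Q(v)[t,z^{\pm1}]$, write $F_p=F(v,p,v^{-p})$.

\begin{lem}\label{lem:fun}
\begin{enumerate}
\item If $F\ne0$, then $F_p\ne0$ for $p\gg0$.
\item If $F_p\in\A$ for all large multiples $p$ of $N$, then this holds for all multiples of $N$.
\item In that case there are $N'\ge1$ and $F^-\in\Q(v)[t,z]$ such that $F^-_p$ is the part of $F_p$ of negative degree, for all large multiples $p$ of $N'$.
\item Let $G$ be the quotient of an element of $\Q(v)[z^{\pm1}]$ by a product of factors $1-v^{-2k}z^2$. If $G(v,v^{-p})\in\A$ for $p\gg0$, then $G\in\Q(v)[z^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Clear denominators. For large $p$, different powers of $z$ then contribute to disjoint ranges of degrees.

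(2) The sequence $F_{Nk}$ is killed by a product of operators $T-v^{-jN}$, where $T$ is the shift in $k$. The extreme coefficients of this recurrence are units of $\A$, so it can be run backwards.

(3) Write $F=\sum f_{ij}(v)t^iz^j$. Applying suitable factors $T-v^{-jN}$ isolates the terms one after another. This shows that the finite poles of the $f_{ij}$ are $0$ or roots of unity. So $f_{ij}=\sum_kc_{ij}(k)v^{-k}$, where $c_{ij}$ is a quasi-polynomial for large $k$. Let $p$ be large. A term with $j>0$ has only negative degrees. For $j=0$, we subtract a fixed polynomial from $f_{ij}$. For $j<0$, the negative part is $p^i\sum_{k>0}c_{ij}(k-jp)v^{-k}$, which is a polynomial in $p$ over $\Q(v)$ when the period divides $p$.

(4) By induction, assume there is one factor. Division leaves a remainder $g_0(v)+g_1(v)z$. After clearing a fixed denominator, $g_0+g_1v^{-p}$ is divisible by $1-v^{-2k-2p}$. Its degrees range over an interval of length $p+O(1)$, so it is zero for large $p$. Apply (1).
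\end{proof}

\begin{prop}\label{prop:poly}
For $A,B\in\tT$ there are $G_{A,B}^C,\rho_{C,A}\in\Q(v)[z^{\pm1}]$, zero for almost all $C\in\tT$, such that for $p\gg0$,
\[
[A+pI]*[B+pI]=\sum_C(G_{A,B}^C)_p[C+pI],\qquad \overline{[A+pI]}=\sum_C(\rho_{C,A})_p[C+pI].
\]
If $A,B,C\in\Theta_d$, then $(G_{A,B}^C)_0=g_{A,B}^C$.
\end{prop}

\begin{proof}
After a shift, we may assume $A,B\in\Theta_d$. Apply \eqref{eq:mult} to the galleries of \S\ref{ss:gal}. We use the tensors
\begin{equation}\label{eq:state}
m_y\otimes\sigma_{\ba^1}\otimes\dots\otimes\sigma_{\ba^n}\qquad(y\in V_d^*)
\end{equation}
in which $a^j_{u_j}-p$ and the other multiplicities are independent of $p$. By a monomial we mean a power of $v$ whose exponent is affine in $p$. For instance, $v^{\delta-\ell}$ is a monomial.

At both ends of the segment, the spectators of colour $j$ are consecutive within the $j$th block. Hence $\sum v^{-\kappa(y)}m_y$ is a fixed finite sum of tensors \eqref{eq:state} with monomial coefficients. A root of $\Delta_d$ acts only on $m_y$, and a run acts by Lemma~\ref{lem:run}. So at the end we have a fixed finite sum of such tensors, with coefficients in $\A[v^{\pm p}]$.

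The sum over $y'$ evaluates a tensor of label $C+pI$ to a monomial times $\prod_j(p)!/\prod_{j,u}(a^j_u)!$. Together with the prefactor in \eqref{eq:mult}, this gives a monomial times
\begin{equation}\label{eq:last}
\frac{((p)!)^n}{\pi_{A+pI}}\prod_{j,u}\ \prod_{a^j_u<k\le c_{j,u}}(k),
\end{equation}
where $c_{j,u}$ are the entries of $C+pI$. The number of factors $(k)$ is independent of $p$. The fraction is the inverse of a constant times a fixed product of factors $(p+k)$ with $k\ge1$. We obtain a rational function $G_{A,B}^C$ of $z=v^{-p}$, which is a Laurent polynomial by Lemma~\ref{lem:fun}(4).

At $p=0$ this expression includes spurious tensors with some $a^j_{u_j}<0$. They contribute nothing if $C\in\Theta_d$. Indeed, by Lemma~\ref{lem:run} a multiplicity passes from $-1$ to $0$ only with coefficient zero, and a multiplicity still negative at the end makes \eqref{eq:last} vanish. So $(G_{A,B}^C)_0=g_{A,B}^C$.

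Finally, $\overline{[A+pI]}$ is a power of $v$ times $\pi_{A+pI}^{-1}\,x_\lambda\overline{H_w}\,m_{y_\mu}$, where $\lambda,w,\mu$ now refer to $A+pI$. Since $\overline{\pi_{A+pI}}/\pi_{A+pI}$ is $v^{2\ell_\lambda}$ times a monomial, its coefficients are given, up to a monomial, by \eqref{eq:mult} with $y=P^{(p)}$ and with each $R_\beta$ conjugated by the semilinear map $m_y\mapsto m_{-y}$, $v\mapsto v^{-1}$. This map takes $\sigma_\ba$ to a monomial times $\sigma_{-\ba}$. The same argument therefore gives $\rho_{C,A}$.
\end{proof}

Write $B\preceq A$ if $B+pI\le A+pI$ in the Bruhat order for $p\gg0$. By Lemma~\ref{lem:fun}(1), the matrix $\rho$ is unitriangular for this partial order.

\begin{lem}
For each $A$, the set $\{B\mid B\preceq A\}$ is finite.
\end{lem}

\begin{proof}
By the subword property, a label below $A+pI$ is $\pos(Q^{(p)},y)$, where $y$ is obtained from $P^{(p)}$ by reflecting successively in some of $\beta_1,\beta_2,\dots$. Up to permuting the spectators of one colour, the reflections in a run exchange the value of $e$ with at most one spectator value. This leaves a finite list of possibilities, independent of $p$.
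\end{proof}

By Lemma~\ref{lem:fun}(1), the $G_{A,B}^C$ define an associative algebra $\K_z$ over $\Q(v)[z^{\pm1}]$ with basis $[A]$ $(A\in\tT)$. The $\rho_{C,A}$ define a bar involution on it, which inverts $v$ and $z$. Replacing $p$ by $p+1$ shows that
\begin{equation}\label{eq:shift}
[A]\mapsto[A+I],\qquad z\mapsto v^{-1}z
\end{equation}
is a $\Q(v)$-algebra automorphism commuting with the bar involution.

We define $\K$ by setting $z=1$, and let $\K\langle d\rangle$ be spanned by the $[A]$ with $|A|=d$. By Lemma~\ref{lem:fun}(2), the $\A$-span ${}_\A\K$ of the $[A]$ is a bar-stable subalgebra. The labels of double cosets inside the symmetric groups span the algebra $\Ud(\gl_n)$ of \cite{BLM}.

\subsection{Proof of Theorem~\ref{A}(2)}
Assume $c'=0$ and $d\ge d_0$. We first show that a label $A\in\tT$ with $|A|=d$ and nonnegative entries lies in $\Theta_d$. We remove spectators one at a time.

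So let $y=wy_\mu\in V_{d+1}^*$ have last coordinate $u_j$. The root $w^{-1}e_{d+1}-e_{d+2}$ vanishes at $(y_\mu,u_j)\in\mathcal B_{d+2}$. It is therefore not outer, and $w^{-1}e_{d+1}$ is some $e_i$. The stabilizer of $e_{d+1}$ is $W_d$, because the functional $-(e_{d+1},\cdot)$ is dominant and vanishes on all simple roots but $\alpha_d$. Thus $w\in W_dS_{d+1}$, and $y|_{V_d}\in W_dy_{\mu'}$ for some $\mu'$, as required.

By Proposition~\ref{prop:poly}, it remains to show that $(G_{A,B}^C)_0=0$ if $C\in\Theta_d$ and $A$ or $B$ has a negative entry. In a Schur algebra, let $A$ have weights $(\lambda,\mu)$ and $B$ have weights $(\mu,\nu)$. Then $\tau([A][A]^\flat)=\pi_\lambda\pi_\mu/\pi_A$. Computing $\tau([A][B][C]^\flat)$ in three ways gives
\[
g_{A,B}^C=v^{\ell_\nu-\ell_\mu}\frac{\pi_C}{\pi_A}\,g_{C,B^t}^A=v^{\ell_\lambda-\ell_\mu}\frac{\pi_C}{\pi_B}\,g_{A^t,C}^B.
\]
After adding $pI$, these become identities of rational functions of $z$. If $C$ is nonnegative, the function $\pi_{C+pI}/\pi_{A+pI}$ is regular at $z=1$. It contains the factor $(p)$, and so vanishes there, if $A$ has a negative entry. The same holds for $B$. \qed

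\section{The degree bound}\label{sec:bound}

In this section we prove the result on which the rest of the theory depends.

\begin{thm}\label{thm:bound}
For all $A,B,C\in\tT$, we have $G_{A,B}^C\in\Q(v)[z]$.
\end{thm}

\subsection{Foldings}
Expand the product in \eqref{eq:mult}. Its terms are indexed by \emph{foldings}. These are sequences $y_0,\dots,y_\ell$ with $\pos(P,y_0)=B$ and $\pos(Q,y_\ell)=C$, in which each step is of one of three kinds:
\begin{itemize}
\item a \emph{fold}: $\beta_k(y_{k-1})<0$ and $y_k=s_{\beta_k}y_{k-1}$;
\item a \emph{flat} step: $y_k=y_{k-1}$ and $\beta_k(y_k)=0$;
\item a \emph{plain} step: $y_k=y_{k-1}$ and $\beta_k(y_k)\ne0$.
\end{itemize}
A folding contributes $(\pi_C/\pi_A)\,v^D(1-v^{-2})^{\#\text{folds}}$, where
\begin{equation}\label{eq:D}
D=\delta-\kappa(y_0)-\kappa'(y_\ell)-\#\{\text{plain steps}\}.
\end{equation}
The leading term is $v^D$, so $\deg g_{A,B}^C$ is the maximum of $D$ over all foldings. Each of the four terms of $D$ counts roots, so we may speak of the contribution of a set of roots to $D$.

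\subsection{One spectator of each colour}

\begin{prop}\label{prop:slope}
Let $P,Q,y_0\in V_{d+n}^*$ each have the form $(wy_\lambda)^{(1)}$ with $w\in W_d$. Suppose that $[P',Q']$ lies in $\tilde\UU_d$ and meets only walls strictly separating $P$ from $Q$, one at a time. For a folding along this segment whose folds are all at roots of $\Delta_d$, the contribution of the level roots to $D$ is at most $0$.
\end{prop}

\begin{proof}
All the $y_k$ lie in $\tilde\UU_d$. Exactly $d$ level walls pass through $P$, and exactly $d$ through $Q$. Let $m$ be the number through both. Let $\kappa_0$ and $\kappa_1$ be the numbers of level roots counted by $\kappa(y_0)$ and $\kappa'(y_\ell)$, and let $f$ be the number of flat steps at level roots. The level roots counted by $\delta$ are those crossed by the segment, and $d-m$ others which vanish at $Q$. So we must prove
\begin{equation}\label{eq:goal}
f+(d-m)-\kappa_0-\kappa_1\le0.
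\end{equation}

Let a point $x$ move from $P'$ to $Q'$, and let $y$ denote the current term of the folding. We maintain a set $\QQ$ of level roots with pairwise orthogonal strands, such that
\begin{equation}\label{eq:inv}
\theta(P)\le0,\qquad\theta(x)>0,\qquad\theta(y)\le0\qquad\text{for all }\theta\in\QQ.
\end{equation}
The first two conditions imply that $\theta$ stays positive as $x$ advances. Initially, $\QQ$ consists of the level roots with $\theta(P)=0$, $\theta(P')>0$ and $\theta(y_0)\le0$. There are $d-\kappa_0$ of them, and their strands are orthogonal by Lemma~\ref{lem:orth}. We modify $\QQ$ in two situations.

\emph{A flat step at a level root $\beta$.} Add $-\beta$ to $\QQ$. It satisfies \eqref{eq:inv} just after the crossing. If $x$ is the crossing point, then $\beta$ vanishes on all of $[x,y]$. Each old $\theta$ is positive at $x$ and vanishes somewhere on $[x,y]$. So the strands are orthogonal by Lemma~\ref{lem:orth}.

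\emph{A fold at $\alpha\in\Delta_d$.} Put $s=s_\alpha$, and let $x$ be the crossing point. We have $\alpha(P)>0$, $\alpha(x)=0$ and $\alpha(y)<0$, and $y$ is about to be replaced by $sy$. We claim that either $\QQ$ or $s\QQ$ satisfies \eqref{eq:inv} with $sy$.

Suppose not. Then there are $\theta,\theta'\in\QQ$ with $\theta(sP)>0$ and $\theta'(sy)>0$. Comparing with \eqref{eq:inv} gives
\begin{equation}\label{eq:signs}
(\theta,\alpha)<0<(\theta',\alpha).
\end{equation}
Put $\psi=s\theta'$. By \eqref{eq:signs}, $\psi(P)<\theta'(P)\le0$. The signs of $\theta$ and $\psi$ are thus
\[
\begin{array}{c|cccc}
&P&sP&y&x\\\hline
\theta&\le0&>0&\le0&>0\\
\psi&<0&\le0&>0&>0
\end{array}
\]
So $\theta$ and $\psi$ are not proportional. The four points map into the four closed quadrants of the plane, so $\theta$ and $\psi$ have a common zero in their convex hull, which lies in $\tilde\UU_d$. Let $e,e'$ be the strands of $\theta,\theta'$. Lemma~\ref{lem:orth} gives $(e,se')=0$. Also $(e,e')=0$, since $\theta\ne\theta'$. Hence $(e,\alpha)(e',\alpha)=0$. This contradicts \eqref{eq:signs}, because $\alpha$ is orthogonal to the spectators. The claim follows, and we continue with whichever set works.

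When $x$ reaches $Q'$, we have $|\QQ|=d-\kappa_0+f$, and $\theta(Q)\ge0$ for all $\theta\in\QQ$. Let $\QQ'$ consist of the $d-\kappa_1$ level roots with $\theta'(Q)=0$, $\theta'(Q')>0$ and $\theta'(y_\ell)\le0$. These roots are not crossed, so $\theta'(P)\ge0$. In particular $|\QQ\cap\QQ'|\le m$.

Take $\theta\in\QQ$ and $\theta'\in\QQ'$. Then $\theta'$ vanishes at some $y'\in[P,y_\ell]$, and hence on $[y',Q]$. Since $\theta(y')\le0\le\theta(Q)$, the two roots have a common zero. They are not opposite, as both are positive at $Q'$. Two members of $\QQ'$ have the common zero $Q$. By Lemma~\ref{lem:orth}, the strands of $\QQ\cup\QQ'$ are pairwise orthogonal. Lemma~\ref{lem:max} now gives
\[
(d-\kappa_0+f)+(d-\kappa_1)-m\le d,
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
We may assume $A,B,C\in\Theta_d$. Put $g_p=g_{A+pI,B+pI}^{C+pI}$, and consider a folding for $g_p$ along the gallery of \S\ref{ss:gal}. Call a spectator of colour $j$ \emph{untouched} if its value is $u_j$ at every $y_k$.

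The number of spectators with a different value at $y_0$ is at most the sum of the off-diagonal entries of $B$. In a run, the value of $e$ is strictly monotone along the folds, so at most one fold involves a spectator of value $u_j$. Therefore, for $p$ beyond a bound depending only on $A$ and $B$, there is an untouched spectator of each colour.

Choose one of each colour, and regard the other coordinates as those of $V_{d'}$, where $d'=d+(p-1)n$. Restrict the folding to $V_{d'}$ and omit the steps at level roots, none of which is a fold. The result is a folding for $g_{p-1}$. By Lemma~\ref{lem:inert}, every root counted in \eqref{eq:D} either lies in $\Delta_{d'}$ or is a level root. So Proposition~\ref{prop:slope}, applied with $d'$, shows that restriction does not decrease $D$.

Thus $\deg g_p\le\deg g_{p-1}$ for $p\gg0$. A negative power of $z$ in $G_{A,B}^C$ would make $\deg g_p$ tend to infinity. \qed

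\section{The shift automorphism and the canonical basis}\label{sec:CB}

In this section we show that the family $\K_z$ is trivial in the variable $z$, and we deduce Theorems~\ref{A}(1) and~\ref{B}.

\subsection{The shift automorphism}
Let $\LL=\bigoplus_A\Q(v)[z]\,[A]\subset\K_z$. By Theorem~\ref{thm:bound} it is a subalgebra. Hence $\K^\circ=\LL\cap\overline\LL$ is a $\Q(v)$-subalgebra, stable under the bar involution and under \eqref{eq:shift}.

\begin{prop}\label{prop:triv}
For each $A$ there is a unique $[A]^\circ\in\K^\circ$ congruent to $[A]$ modulo $z\LL$. These elements are unitriangular in the standard basis and form a basis of $\K^\circ$. Setting $z=1$ gives an isomorphism $\K^\circ\to\K$.
\end{prop}

\begin{proof}
We seek $x=\sum_{B\preceq A}x_B[B]$ with $x_A=1$, with $x_B\in z\Q(v)[z]$ for $B\ne A$, and with $\bar x\in\LL$. The coefficient of $[B]$ in $\bar x$ is $\bar x_B+\sum_{C\succ B}\rho_{B,C}\bar x_C$. By descending induction, choose $\bar x_B$ to cancel the negative powers of $z$ in the sum. This gives existence.

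Looking at a maximal label shows that $z\LL\cap\overline\LL=0$. This gives uniqueness, and shows that any $\sum x_B(z)[B]\in\K^\circ$ equals $\sum x_B(0)[B]^\circ$. The last assertion follows from unitriangularity.
\end{proof}

We identify $\K^\circ$ with $\K$. Then \eqref{eq:shift} becomes an automorphism $\xi$ of $\K$. It sends $[A]^\circ$ to $[A+I]^\circ$, which proves Theorem~\ref{A}(1). On $\Ud(\gl_n)$ it shifts the Chevalley generators, so it is the shift map of \cite[\S2.2]{LW}.

Define a bilinear form on $\K$ by
\[
\langle[A]^\circ,[B]^\circ\rangle=\delta_{A,B}\prod_{j}\prod_{u\ne u_j}\prod_{k=1}^{a_{j,u}}(1-v^{-2k})^{-1}.
\]
The product is the limit of $\pi_\lambda/\pi_A$ as the diagonal entries tend to infinity. So this form is the limit in $\Q((v^{-1}))$ of the trace forms $\tau(hh'^\flat)/\pi_\mu$, under the substitutions $z=v^{-p}$, $[A]\mapsto[A+pI]$.

\subsection{Stabilization of the KL bases}

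\begin{prop}\label{prop:KL}
For $A\in\tT$ there are $N\ge1$ and unique $\gamma_{B,A}\in\Q(v)[t,z]$ such that
\[
\{A+pI\}=\sum_{B\preceq A}\gamma_{B,A}(v,p,v^{-p})\,[B+pI]
\]
for all large multiples $p$ of $N$. The element $\bb_A(t)=\sum_B\gamma_{B,A}[B]$ is bar-invariant and lies in $\K^\circ[t]$.
\end{prop}

\begin{proof}
For large $p$, the span of the $[B+pI]$ with $B\preceq A$ is bar-stable, and so contains $\{A+pI\}$. Its coefficients are given by the KL recursion: $\gamma_{A,A}=1$, and $(\gamma_{B,A})_p$ is the part of negative degree of
\[
\sum_{B\prec C\preceq A}(\rho_{B,C}\,\overline{\gamma_{C,A}})_p ,
\]
where the bar fixes $t$. Existence follows by descending induction from Lemma~\ref{lem:fun}(3). Uniqueness and bar-invariance follow from Lemma~\ref{lem:fun}(1). A bar-invariant element of $\LL[t]$ lies in $\K^\circ[t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The $\bb_A(t)$ are unitriangular, so they form a $\Q(v)[t]$-basis of $\K[t]$. Let $h_{A,B}^C(t)\in\Q(v)[t]$ be its structure constants. Substituting $t=p$ and $z=v^{-p}$ gives the identity in (1). In particular $h_{A,B}^C(p)\in\N[v,v^{-1}]$ for all large multiples $p$ of some $N$. By interpolation, $h_{A,B}^C\in\Q[t,v^{\pm1}]$.

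Put $b_A=\bb_A(0)$. It is bar-invariant. Its coefficients $\gamma_{B,A}(v,0,1)$ in the standard basis lie in $\A$ by Lemma~\ref{lem:fun}(2). So the $b_A$ form a basis of ${}_\A\K$, with structure constants $h_{A,B}^C(0)$. Moreover
\begin{equation}\label{eq:exp}
\bb_A(t)=\sum_{B\preceq A}\gamma_{B,A}(v,t,0)\,[B]^\circ .
\end{equation}
Expand $\gamma_{B,A}(v,t,0)$ in $\Q[t]((v^{-1}))$. For fixed $k$ and large multiples $p$ of $N$, its $v^k$-coefficient at $t=p$ is the coefficient of $v^k[B+pI]$ in $\{A+pI\}$. This polynomial in $t$ therefore takes values in $\N$ at the large multiples of $N$, and an integer value at $0$. It vanishes if $k\ge0$ and $B\ne A$. Hence
\[
\langle b_A,b_B\rangle\in\delta_{A,B}+v^{-1}\Z[[v^{-1}]].
\]
Conversely, let $b=\sum c_Ab_A$ with bar-invariant $c_A\in\A$ and $\langle b,b\rangle\in1+v^{-1}\Z[[v^{-1}]]$. Comparing leading terms shows that the $c_A$ are integers with $\sum c_A^2=1$. So $b=\pm b_A$ for some $A$.
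\end{proof}

\section{Positivity and negativity of the canonical basis}\label{sec:pos}

In this section we prove Theorem~\ref{C}. By \eqref{eq:exp} and the lines following it, $A$ is tame if and only if $\bb_A(t)$ is independent of $t$.

\subsection{The tame subalgebra}

\begin{prop}
If $A$ and $B$ are tame, then $h_{A,B}^C(t)$ is a constant in $\N[v,v^{-1}]$, and it vanishes unless $C$ is tame. Moreover $\langle b_A,b_B\rangle\in\N[[v^{-1}]]$.
\end{prop}

\begin{proof}
The coefficient of $[C']^\circ$ in $\bb_A(t)*\bb_B(t)$ is $\sum_Ch_{A,B}^C(t)\,\gamma_{C',C}(v,t,0)$, and it is independent of $t$. Each $v$-coefficient of each factor is a polynomial in $t$ which is nonnegative at the large multiples of some integer. So it is zero or has positive leading coefficient, and no cancellation of top powers of $t$ can occur. Since $\gamma_{C,C}=1$, every $h_{A,B}^C$ is constant. If it is nonzero, then every $\gamma_{C',C}(v,t,0)$ is constant too. The last assertion follows from \eqref{eq:exp}, whose coefficients lie in $\N[[v^{-1}]]$ for tame $A$.
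\end{proof}

This proves Theorem~\ref{C}(1). The idempotents and divided powers which generate $\Ud(\gl_n)$ have minimal labels \cite{BLM}. They are therefore tame, and $\Ud(\gl_n)\subset\Ud$.

\subsection{The generators attached to $\Sigma$}
Suppose $r\in\Sigma$ is joined to the chain only at $s_k$, with $k\le c$. If $r$ is not joined to the chain, put $k=0$. For $\lambda_1\ge k$, let $X=X_{r,\lambda}$ be the label of $S_\lambda rS_\lambda$. These labels are compatible with adding $I$, so $X_{r,\lambda}\in\tT$ is defined for all $\lambda\in\Z^n$.

\begin{prop}\label{prop:X}
For $\lambda_1>k$, write the balanced Gaussian binomial as $\qbin{\lambda_1}{k}=\sum_{j\ge1}n_j[j]$. Then
\[
\{X\}=[X]+\sum_{j\ge1}n_jv^{-j}\,x_\lambda .
\]
If $k\le3$, then $X_{r,\lambda}$ is tame for every $\lambda\in\Z^n$.
\end{prop}

\begin{proof}
The group $S_\lambda\cap rS_\lambda r$ is obtained by splitting the first block into $(k,\lambda_1-k)$. Dividing $x_\lambda(H_r+v^{-1})x_\lambda$ by its balanced Poincar\'e polynomial gives the bar-invariant element $[X]+v^{-1}\qbin{\lambda_1}{k}x_\lambda$. The formula follows from $v^{-1}[j]=[j-1]+v^{-j}$.

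By the Cayley--Sylvester formula, $n_j$ is the dimension of the space of covariants of a binary $k$-ic of order $j-1$ and degree $\lambda_1-k$. Covariants of fixed order form a finitely generated module over the ring of invariants. For $k\le3$ that ring has at most one generator \cite{Sp}. So $n_j$ is bounded as $\lambda_1$ grows.
\end{proof}

In the series $B,D,E,F,H,I$ we have $k\le3$ for all $r$, and in $B,F,H,I$ we have $k\le1$. In the latter cases, let $n\ge d$ and $\omega=(1^d,0^{n-d})$. Then $\Phi_d$ sends the basis element of $X_{r,\omega}$ to $H_r$ plus a scalar in $x_\omega\HH x_\omega=\HH$. These elements and the Schur algebra of type $A$ generate $\Sc(n,d)$. This proves Theorem~\ref{C}(2).

\subsection{A negative structure constant}
The value $k=3$ of type $E$ is the last one covered by Proposition~\ref{prop:X}. Let $\Sigma=\{r,r'\}$, with $r$ joined to $s_4$ by a simple edge, $m_{rr'}=\infty$, and no other edges at $r$ or $r'$. This tail satisfies (M). Let $X,Y,Z,Z'$ be the labels of the $(S_\lambda,S_\lambda)$-double cosets of $r$, $r'$, $rr'$, $r'rr'$.

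\begin{prop}
If $\lambda_1=-8$, then $h_{Y,Z}^Y(t)=t/6-1$.
\end{prop}

\begin{proof}
First let $\lambda_1>4$, and put $C_{r'}=H_{r'}+v^{-1}$. Then $\{Y\}=x_\lambda C_{r'}$ and $\{Z\}=\{X\}C_{r'}$. By Proposition~\ref{prop:X},
\[
\{Y\}*\{Z\}=C_{r'}[X]C_{r'}+(v+v^{-1})\sum_{j\ge1}n_jv^{-j}\,\{Y\}.
\]
Lengths add in the first term, so it is $[Z']$ plus a combination with coefficients in $v^{-1}\Z[v^{-1}]$. By bar-invariance, $\{Y\}*\{Z\}=\{Z'\}+n_1\{Y\}$.

The invariants of the binary quartic form a polynomial ring on generators of degrees $2$ and $3$ \cite{Sp}. So $n_1$ is the number of solutions in $\N^2$ of $2i+3j=\lambda_1-4$. For $\lambda_1=p-8$, with $p$ a large multiple of $6$, this number is $p/6-1$.
\end{proof}

This proves Theorem~\ref{C}(3).

\section{The transfer map of $\jmath$Schur algebras}\label{sec:transfer}

In this section we prove Theorem~\ref{D} by showing that the transfer map does not increase norms as $v\to\infty$.

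\subsection{Recollections}
Let $n=2m+1$, and let $\HH$ be of type $B_d$. The algebra $\Sc^\jmath(n,d)$ of \cite{BKLW} is defined as in Section~\ref{sec:series}, using the parabolic subgroups $B_{\lambda_0}\times S_{\lambda_1}\times\dots\times S_{\lambda_m}$ with $\sum\lambda_i=d$. We use $\ell_\lambda$ and $\pi_\lambda\in1+v^{-1}\Z[v^{-1}]$ for these subgroups. Put $\lambda^+=(\lambda_0+1,\lambda_1+2,\dots,\lambda_m+2)$, so that
\begin{equation}\label{eq:len}
\ell_{\lambda^+}-\ell_\lambda=2d+m+1.
\end{equation}

We need two facts from \cite[\S4.3, \S5.4]{LW} about the transfer map $\phi$.
\begin{itemize}
\item[(a)] $\phi$ is an algebra homomorphism which sends each idempotent or Chevalley generator $[A]$ to $[A-2I]$, or to zero if that matrix has a negative entry.
\item[(b)] $\phi(\{A\})=\sum_Bc_B\{B\}$ with bar-invariant $c_B\in\N[v,v^{-1}]$.
\end{itemize}
By (a), $\phi$ is surjective, commutes with $\flat$, and takes the weight $\lambda^+$ to $\lambda$.

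\subsection{Comparison of the trace forms}
The simple modules of $\Sc^\jmath(n,d)$ are $L_E=\bigoplus_\lambda x_\lambda E$. Here $E$ is the simple $\HH$-module of a bipartition $(\alpha,\beta)$, where $\alpha$ has at most $m+1$ rows and $\beta$ at most $m$. The character of $L_E$ is $s_\alpha(X_0,\dots,X_m)\,s_\beta(X_1,\dots,X_m)$.

This character determines $E$: after multiplication by the Vandermonde determinant, the exponents of $X_0$ which occur are $a_i=\alpha_i+m+1-i$. Pulling back along $\phi$ multiplies the character by $X_0X_1^2\cdots X_m^2$. Hence $\phi^*L_E=L_{E^+}$, where $E^+=(\alpha+(1^{m+1}),\beta+(1^m))$.

Write $\tau=\sum_E\omega_E\operatorname{tr}_E$, and put $q=v^2$ and $a'_j=\beta_j+m-j$. The formula for generic degrees \cite[\S13.8]{Ca} reads
\[
\omega_E=\frac{(q-1)^d\prod_{i<i'}(q^{a_i}-q^{a_{i'}})\prod_{j<j'}(q^{a'_j}-q^{a'_{j'}})\prod_{i,j}(q^{a_i}+q^{a'_j})}{2^m\,q^{e(m)}\prod_i\prod_{k=1}^{a_i}(q^{2k}-1)\prod_j\prod_{k=1}^{a'_j}(q^{2k}-1)},
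\]
where $e(m)$ depends only on $m$. Passing to $E^+$ adds $1$ to each of the $n$ numbers $a_i,a'_j$, whose sum is $d+m^2$. So, as $v\to\infty$,
\begin{equation}\label{eq:ratio}
\omega_{E^+}/\omega_E\sim q^{\,n+\binom n2-2(d+m^2+n)}=q^{-(2d+m+1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{D}]
For $h\in x_\lambda\HH x_\mu$, we have
\[
\|h\|^2:=\tau(hh^\flat)=v^{\ell_\lambda+\ell_\mu}\pi_\lambda\pi_\mu\sum_E\omega_E\operatorname{tr}(h*h^\flat,L_E).
\]
For real $v\gg0$ every summand is nonnegative, because $\tau(hh^\flat)$ is a positive definite form on $\HH$. Apply this formula to an element $h$ of weights $(\lambda^+,\mu^+)$ and to $\phi(h)$. By \eqref{eq:len} and \eqref{eq:ratio}, the term of $E$ in $\|\phi(h)\|^2$ is asymptotic to the term of $E^+$ in $\|h\|^2$. Hence
\[
\|\phi(h)\|^2\le(1+o(1))\,\|h\|^2\qquad(v\to\infty).
\]

The canonical bases are orthonormal in this limit. For $h=\{A\}$ we get $\sum_Bc_B(v)^2\le1+o(1)$. By (b), at most one $c_B$ is nonzero, and it equals $1$. If two basis elements had the same nonzero image, their sum would give $4\le2+o(1)$, which is impossible.
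\end{proof}

By \cite[\S5.2]{LW}, each canonical basis element of $\Ud^\jmath(\mathfrak{sl}_n)$ maps to a canonical basis element or zero in $\Sc^\jmath(n,d)$ for $d\gg0$. Theorem~\ref{D} shows that this holds for every $d$.

\end{document}
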